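\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Rem}[Lm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\DeclareMathOperator{\Tr}{Tr}

\title[Hyperbolicity of the Fibonacci Trace Map]{Hyperbolicity of the
Fibonacci Trace Map via Elliptic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for every positive coupling constant, the
non-wandering set of the Fibonacci trace map is a hyperbolic Cantor set,
conjugate to an explicit Markov chain, whose stable manifolds meet the line
of initial conditions transversally. Hyperbolicity and transversality both
come from one inequality for conjugate elliptic matrices. No cone fields,
analysis near singular points, or holomorphic dynamics are needed.
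\end{abstract}

\maketitle

\section{Introduction}

The Fibonacci Hamiltonian, a standard model of a one-dimensional
quasicrystal, acts on $\ell^2(\Z)$ by
$$
[H_{V,\omega}u](n)=u(n+1)+u(n-1)
+V\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,u(n).
$$
Here $V>0$, $\alpha=\frac{\sqrt5-1}{2}$, and $\omega\in[0,1)$. Since
\cite{KKT,OPRSS}, its spectrum has been studied through the trace map
$$
T(x,y,z)=(2xy-z,x,y),
$$
restricted to an invariant cubic surface $S_V\subset\R^3$. The energies
parametrize a line $\ell_V\subset S_V$. To pass from the dynamics to the
fractal geometry of the spectrum, one needs to know that the non-wandering
set is hyperbolic, that it has a symbolic coding, and that its stable
manifolds are transversal to $\ell_V$.

Casdagli \cite{Cas} established these properties for $V\ge16$. Damanik and
Gorodetski \cite{DG} obtained them for small $V$. They perturb the singular
surface $S_0$ and follow cone fields through long passages near its conic
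points. Cantat \cite{Can} proved hyperbolicity for all $V>0$, and for all
pseudo-Anosov mapping classes, by adapting the holomorphic dynamics of
H\'enon maps. Transversality for all $V>0$ was proved later by Damanik,
Gorodetski, and Yessen \cite{DGY}, who combine hyperbolicity with the
polynomial nature of $T$ and with spectral information.

The purpose of this paper is to prove the three properties, for all $V>0$, by
an elementary argument that uses none of these four results. The statement is
thus known, and the contribution is the proof.

The idea is as follows. The coordinates of $T^n(p)$ are half-traces of long
words in two matrices from $\SL$. Multiply one of the two matrices by a
rotation. By the product rule, the derivative of the trace of a word is a sum
of exponentially many terms, each computed from a cyclic permutation of the
word. If the word is elliptic, then all its cyclic permutations turn the
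plane in the same direction, and so the terms cannot cancel. Along a bounded
orbit, one of any two consecutive words is elliptic. Hence $DT^n$ grows
exponentially, and for an area-preserving map this means hyperbolicity. The
same computation on $\ell_V$ gives transversality. Once hyperbolicity is
known for every $V$, the coding only has to be found for one value of $V$.

The ingredients have antecedents. The deformation is a twist flow of Goldman
\cite{G}, and the sum is an elliptic counterpart of Wolpert's cosine formula
\cite{W}. Monotonicity under rotations is the theme of \cite{AK}. On $\ell_V$
our estimate is a known lower bound for the density of states of a periodic
operator, going back to Deift and Simon \cite{DS}; sums over cyclically
permuted monodromy matrices are used in that context in \cite{A}. The passage
from growth to hyperbolicity is due to Yoccoz \cite{Y}. The coding is
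Casdagli's, and we derive it by a contraction in the spirit of the
anti-integrable limit \cite{AA}. Continuation in the parameter also plays a
role in \cite{Can}. What appears to be new is the use of the twist along an
elliptic matrix to produce an expanding vector at every bounded orbit.

Section~\ref{s.background} fixes notation, lists the general facts we use,
and states the theorem. Section~\ref{s.bounded} describes the bounded orbits
and formulates the key estimate, Proposition~\ref{p.growth}.
Section~\ref{s.sixteen} gives the coding for $V=16$. The theorem is deduced
in Section~\ref{s.proof}, and the key estimate is proved in
Section~\ref{s.growth}.

\section{Background and Main Result}\label{s.background}

\subsection{The Trace Map and the Spectrum}

Define polynomials $x_n$ on $\R^3$, $n\in\Z$, by
$T^n(p)=(x_{n+1}(p),x_n(p),x_{n-1}(p))$. They satisfy
\begin{equation}\label{e.rec}
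x_{n+1}+x_{n-2}=2x_nx_{n-1}.
\end{equation}
This recursion is unchanged when the order of the sequence is reversed. The
map $T$ preserves $G(x,y,z)=x^2+y^2+z^2-2xyz-1$. Throughout, $V>0$ and
$c=V/2$. We set
$$
S_V=\{G=c^2\},\qquad T_V=T|_{S_V},\qquad
\ell_V=\left\{\left(\tfrac{E-V}{2},\tfrac E2,1\right):E\in\R\right\}
\subset S_V .
$$
The equation of $S_V$ is symmetric in $x,y,z$ and can be written as
\begin{equation}\label{e.surface}
(x-yz)^2=(1-y^2)(1-z^2)+c^2 .
\end{equation}
Let $\Omega_V$ be the non-wandering set of $T_V$, and let $\Lambda_V$ be the
set of points of $S_V$ whose full orbit is bounded. The Fibonacci numbers are
normalized by $F_0=F_1=1$, so that $F_n\ge\mu^{n-1}$ with
$\mu=\frac{1+\sqrt5}{2}$.

\begin{Thm}[S\"ut\H{o} \cite{S}]\label{t.suto}
The spectrum of $H_{V,\omega}$ consists of those $E$ for which the point
$(\frac{E-V}{2},\frac E2,1)$ has a bounded forward orbit under $T$.
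\end{Thm}

We need only the consequence that some point of $\ell_V$ has a bounded
forward orbit, and only to see that the intersections in
Theorem~\ref{t.main}~(iii) are non-empty.

\subsection{General Facts About Hyperbolic Sets}

Let $f$ be a smooth diffeomorphism of a surface. A compact invariant set
$\Lambda$ is \emph{hyperbolic} if the tangent bundle over $\Lambda$ has an
invariant splitting $E^s\oplus E^u$ such that $Df^n|_{E^s}$ and
$Df^{-n}|_{E^u}$ tend to zero uniformly and exponentially as $n\to+\infty$.
It is \emph{locally maximal} if
$\Lambda=\bigcap_{n\in\Z}f^n(\overline U)$ for some open set
$U\supset\Lambda$ with compact closure. For a locally maximal hyperbolic set
we use two textbook facts; see \cite[Section~6.4 and Chapter~18]{KH} and
\cite{Sh}.

\subsubsection{Structural Stability}\label{ss.stability}
If a diffeomorphism $g$ is sufficiently $C^1$-close to $f$ on a neighborhood
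of $\overline U$, then the restriction of $g$ to
$\bigcap_{n\in\Z}g^n(\overline U)$ is topologically conjugate to
$f|_\Lambda$.

\subsubsection{Stable Manifolds}\label{ss.manifolds}
For $p\in\Lambda$, the points forward asymptotic to $p$ form a smooth
immersed curve $W^s(p)$, and $Df^nv\to0$ for each vector $v$ tangent to it.
This curve is the increasing union of the sets
$f^{-n}(W^s_\varepsilon(f^np))$, where the local stable manifolds
$W^s_\varepsilon(p)$ are open arcs that depend continuously on $p$ in the
$C^1$ topology. A point whose forward orbit converges to $\Lambda$ lies on
$W^s(p)$ for some $p\in\Lambda$.

\subsubsection{A Growth Criterion}
The next lemma is Yoccoz's criterion \cite{Y}; see also
\cite[Theorem~A]{BG}. For completeness we include a proof.

\begin{Lm}\label{l.criterion}
Suppose that $|\det Df|=1$ for some Riemannian metric, that $\Lambda$ is
compact and invariant, and that $\|Df^n(p)\|\ge\kappa\nu^n$ for all
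$p\in\Lambda$ and $n\ge0$, where $\kappa>0$ and $\nu>1$. Then $\Lambda$ is
hyperbolic.
\end{Lm}

\begin{proof}
Put $a_n=\|Df^n(p)\|$ and $K=\max_\Lambda\|Df^{\pm1}\|$. For large $n$, let
$L_n=L_n(p)$ be the line that $Df^n(p)$ contracts by the factor $a_n^{-1}$.
If $d$ denotes the sine of the angle between lines, then every line $L$
satisfies
$$
a_n\,d(L,L_n)\le\|Df^n|_L\|\le a_n\,d(L,L_n)+a_n^{-1}.
$$
The left inequality gives $d(L_{n+1},L_n)\le K^2a_n^{-2}$. Applied at $f(p)$,
it also gives $d\big(Df(L_{n+1}(p)),L_n(fp)\big)\to0$. So $L_n$ converges
uniformly to a continuous invariant line field $E^s$, and by the right
inequality,
$$
\|Df^n|_{E^s(p)}\|\le a_n^{-1}+K^2a_n\sum_{j\ge n}a_j^{-2}.
$$
Fix $p$. Since $a_n\nu^{-n/2}\to\infty$, there are infinitely many $n$ such
that $a_j\ge\nu^{(j-n)/2}a_n$ for all $j\ge n$. For these $n$ the last bound
is $O(a_n^{-1})$. Thus $\|Df^n|_{E^s(p)}\|<\frac12$ for some $n\ge1$. By
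compactness this $n$ can be chosen bounded in $p$, and so $E^s$ is uniformly
exponentially contracted. As $\|Df^{-n}(p)\|=\|Df^n(f^{-n}p)\|$, the same
argument for $f^{-1}$ yields a line field $E^u$. Forward iterates expand
$E^u$, so $E^u(p)\ne E^s(p)$ for every $p$.
\end{proof}

\subsection{Hyperbolicity of the Trace Map for Every Coupling}

For $V$ in an unspecified interval $(0,V_0)$, the following is the main
result of \cite{DG}.

\begin{Thm}\label{t.main}
Let $V>0$. Then $\Omega_V=\Lambda_V$, and:
\begin{itemize}
\item[{\rm(i)}] $\Omega_V$ is a locally maximal hyperbolic set of $T_V$.
\item[{\rm(ii)}] $\Omega_V$ is a Cantor set, and $T_V|_{\Omega_V}$ is
topologically conjugate to the shift $\sigma_A$ on
$\Sigma_A=\{w\in\{1,\dots,6\}^\Z: A_{w_kw_{k+1}}=1\text{ for all }k\}$, where
$$
A=\begin{pmatrix}
0&0&0&1&1&1\\
0&0&1&0&1&1\\
0&0&0&0&1&0\\
0&0&0&0&0&1\\
1&0&0&0&0&0\\
0&1&0&0&0&0
\end{pmatrix}.
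$$
\item[{\rm(iii)}] For each $p\in\Omega_V$, the curve $W^s(p)$ meets $\ell_V$,
and all their intersections are transversal.
\end{itemize}
\end{Thm}

\section{Bounded Orbits of the Trace Map}\label{s.bounded}

\begin{Lm}\label{l.surface}
On $S_V$ we have $|\nabla G|\ge V$. Consequently, $S_V$ is smooth and carries
a Riemannian metric for which $|\det DT_V|=1$. Moreover, there are
diffeomorphisms $\pi_V:S_{16}\to S_V$, depending smoothly on $V$, with
$|\pi_V(p)-p|\le\frac12|V-16|$.
\end{Lm}

\begin{proof}
Two of the numbers $1-x^2$, $1-y^2$, $1-z^2$ have a non-negative product, say
the last two. Then $|\partial_xG|=2|x-yz|\ge V$ by \eqref{e.surface}. Since
$T$ preserves $G$ and the volume in $\R^3$, it preserves the Euclidean area
on $S_V$ divided by $|\nabla G|$. This is the area of a conformally rescaled
metric. Finally, on $\{G>0\}$ the vector field $\nabla G/|\nabla G|^2$ has
length at most $1/(2\sqrt G)$, and $G$ grows at unit speed along it. Its flow
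provides $\pi_V$.
\end{proof}

The next lemma is a version of the escape criterion of \cite{S,Ro}.

\begin{Lm}\label{l.escape}
The set $\Lambda_V$ is compact, lies in $[-2-c,2+c]^3$, and contains
$\Omega_V$. There is $\rho=\rho(V)<1$ such that
\begin{equation}\label{e.rho}
\min\{|x_n(p)|,|x_{n+1}(p)|\}\le\rho
\quad\text{for all }p\in\Lambda_V,\ n\in\Z.
\end{equation}
\end{Lm}

\begin{proof}
Let $p\in S_V$, and suppose that $|x_{k-1}|,|x_k|\ge1$ for some $k$. By
\eqref{e.rec} and \eqref{e.surface}, the numbers $x_{k+1}$ and $x_{k-2}$ have
mean $x_kx_{k-1}$ and differ from it by at least $c$. So one of them has
modulus greater than $|x_kx_{k-1}|$. Reversing time if necessary, we may
assume that it is $x_{k+1}$. Then
\begin{equation}\label{e.escape}
|x_{n-1}|\ge1,\qquad|x_n|\ge1,\qquad|x_{n+1}|>|x_nx_{n-1}|
\end{equation}
holds for $n=k$. Condition \eqref{e.escape} passes from $n$ to $n+1$, because
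it implies
$$
|x_{n+2}|\ge2|x_{n+1}x_n|-|x_{n-1}|>|x_{n+1}x_n|.
$$
Hence, for some $r>1$, the strict inequalities $|x_{k+1}|>r$, $|x_{k+2}|>r$,
and $|x_{k+3}|>|x_{k+2}x_{k+1}|$ hold at $p$, and therefore on a neighborhood
of $p$. On that neighborhood $|x_{k+1+j}|>r^{F_j}$ for all $j\ge0$. Thus the
orbit of $p$ is unbounded and $p$ is wandering.

If there is no such $k$, then every term with $|x_n|\ge1$ has both neighbors
in $(-1,1)$, and \eqref{e.surface} gives $|x_n|\le1+\sqrt{1+c^2}\le2+c$.

It follows that $\Omega_V\subset\Lambda_V$, and that $\Lambda_V$ is the set
of points of $S_V$ whose orbit stays in $[-2-c,2+c]^3$. This set is compact.
On it $\min\{|x_0|,|x_1|\}<1$, so \eqref{e.rho} follows by compactness and
invariance.
\end{proof}

By \eqref{e.rho}, the following estimate applies at least every other step
along a bounded orbit. Here $|v|$ is the Euclidean norm, and $dx_n(v)$ is the
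derivative of $x_n$ at $p$ along $v$.

\begin{Prop}\label{p.growth}
Let $p\in S_V$.
\begin{itemize}
\item[{\rm(a)}] If $|x_0(p)|<1$, there is a vector $v$ tangent to $S_V$ at
$p$, with $|v|^2\le2+2c^2/(1-x_0(p)^2)$, such that
$$
|dx_n(v)|\ge F_{n-1}\sqrt{1-x_n(p)^2}
\quad\text{whenever $n\ge1$ and $|x_n(p)|<1$.}
$$
\item[{\rm(b)}] If $p\in\ell_V$, the vector $v=(\frac12,\frac12,0)$ tangent
to $\ell_V$ satisfies
$$
|dx_n(v)|\ge\tfrac12F_n\sqrt{1-x_n(p)^2}
\quad\text{whenever $n\ge1$ and $|x_n(p)|<1$.}
$$
\end{itemize}
\end{Prop}

The proof, which is independent of the next two sections, is given in
Section~\ref{s.growth}.

\section{The Trace Map for $V=16$}\label{s.sixteen}

\begin{Lm}\label{l.coding}
The map $T|_{\Lambda_{16}}$ is topologically conjugate to $\sigma_A$.
\end{Lm}

\begin{proof}
Let $\Sigma$ be the set of sequences $s\in\{+,-,0\}^\Z$ in which no two
consecutive symbols are non-zero, and each pair $00$ has $+$ on one side and
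$-$ on the other. Cut such a sequence before each non-zero symbol, and
replace the resulting blocks by the rule
$$
{+}0\mapsto51,\qquad{-}0\mapsto62,\qquad
{+}00\mapsto514,\qquad{-}00\mapsto623 .
$$
The transitions allowed by $A$ are $5\to1$, $6\to2$, $1\to4,5,6$,
$2\to3,5,6$, $4\to6$, and $3\to5$. So this rule conjugates the shift on
$\Sigma$ to $\sigma_A$, and it suffices to code $\Lambda_{16}$ by $\Sigma$.

For $y,z\in[-1,1]$, the solutions $x$ of \eqref{e.surface} with $c=8$ are
$$
g_\pm(y,z)=yz\pm\sqrt{64+(1-y^2)(1-z^2)} .
$$
We have $6\le\pm g_\pm\le10$. The first partial derivatives of $g_\pm$ are
bounded by $\frac98$, so $g_\pm$ is $3$-Lipschitz in the maximum norm.

The \emph{itinerary} of $p\in\Lambda_{16}$ is defined by $s_k=0$ if
$|x_k|\le1$, and $s_k=\operatorname{sign}x_k$ otherwise. By \eqref{e.rho}, no
two consecutive symbols are non-zero. If $s_k=s_{k+1}=0$, then
$\{x_{k-1},x_{k+2}\}=\{g_\pm(x_k,x_{k+1})\}$ by \eqref{e.rec} and
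\eqref{e.surface}. Hence $s\in\Sigma$. The same two equations give
\begin{align}
x_k&=g_{s_k}(x_{k-1},x_{k+1})&&\text{if }s_k\ne0,\label{e.one}\\
x_k&=\frac{x_{k-1}+x_{k+2}}{2x_{k+1}}
 &&\text{if }s_k=0,\ s_{k+1}\ne0,\label{e.two}\\
x_k&=\frac{x_{k+1}+x_{k-2}}{2x_{k-1}}
 &&\text{if }s_k=s_{k+1}=0.\label{e.three}
\end{align}
In particular $|x_k|\notin(1,6)$, so the itinerary depends continuously on
$p$. It intertwines $T$ and the shift. As $\Lambda_{16}$ is compact, it
remains to show that each $s\in\Sigma$ is the itinerary of exactly one point.

Fix $s\in\Sigma$ and let $Z=\{k:s_k=0\}$. Given
$(x_k)_{k\in Z}\in[-1,1]^Z$, define the other terms by \eqref{e.one}. The
right-hand sides of \eqref{e.two} and \eqref{e.three} then define a map
$\Phi$ on $[-1,1]^Z$, which we equip with the supremum metric. Each numerator
contains at most one term with index outside $Z$, so it has modulus at most
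$11$ and is $4$-Lipschitz. Each denominator has modulus at least $12$ and is
$6$-Lipschitz. Therefore $\Phi$ maps $[-1,1]^Z$ into itself, with Lipschitz
constant at most $(4+6)/12<1$. So \eqref{e.one}--\eqref{e.three} have exactly
one solution with $|x_k|\le1$ on $Z$.

We check that this solution is an orbit on $S_{16}$. Put
$G_k=G(x_{k+1},x_k,x_{k-1})$ and $r_k=x_{k+2}+x_{k-1}-2x_kx_{k+1}$. Then
$$
G_{k+1}-G_k=(x_{k+2}-x_{k-1})\,r_k .
$$
In case \eqref{e.one} we have $G_k=64$. In case \eqref{e.two}, $r_k=0$, so
$G_k=G_{k+1}=64$. In case \eqref{e.three}, $r_{k-1}=0$, so $G_k=G_{k-1}=64$.
Thus $G_k=64$ for all $k$, and $r_k=0$ whenever $s_{k-1}\ne s_{k+2}$. If
$s_{k-1}=s_{k+2}$, then $s_{k-1}s_ks_{k+1}s_{k+2}$ is $00{\pm}0$ or
$0{\pm}00$, and $r_k=0$ by \eqref{e.two} at $k$ or by \eqref{e.three} at
$k+1$, respectively. So \eqref{e.rec} holds throughout, and
$(x_1,x_0,x_{-1})$ is the unique point of $\Lambda_{16}$ with itinerary $s$.
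\end{proof}

\section{Proof of Theorem~\ref{t.main} Assuming
Proposition~\ref{p.growth}}\label{s.proof}

\subsection{Hyperbolicity}

Let $p\in\Lambda_V$. Suppose first that $|x_0(p)|\le\rho$, and take $v$ from
Proposition~\ref{p.growth}~(a). Its length is bounded in terms of $V$ alone.
Two of the coordinates of $DT^n(p)v$ are $dx_n(v)$ and $dx_{n+1}(v)$, so
\eqref{e.rho} gives
$$
|DT^n(p)v|\ge F_{n-1}\sqrt{1-\rho^2},\qquad n\ge1.
$$
If $|x_0(p)|>\rho$, then $|x_0(Tp)|=|x_1(p)|\le\rho$, and we apply this to
$Tp$ instead. As $DT_V^{-1}$ is bounded on $\Lambda_V$, there is $\kappa>0$
with
$$
\|DT_V^n(p)\|\ge\kappa\mu^n\quad\text{for all }p\in\Lambda_V,\ n\ge0.
$$
Changing the metric only changes $\kappa$. By Lemmas~\ref{l.surface}
and~\ref{l.criterion}, $\Lambda_V$ is hyperbolic. It is locally maximal
because it contains every bounded orbit.

\subsection{The Coding}

The maps $f_V=\pi_V^{-1}\circ T_V\circ\pi_V$ form a smooth family of
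diffeomorphisms of $S_{16}$. The bounded orbits of $f_V$ form the hyperbolic
set $\pi_V^{-1}(\Lambda_V)$. Fix $V_1>0$. By Lemmas~\ref{l.surface}
and~\ref{l.escape}, one bounded open set $U\subset S_{16}$ contains these
sets for all $V$ near $V_1$. For such $V$ we have
$\pi_V^{-1}(\Lambda_V)=\bigcap_{n\in\Z}f_V^n(\overline U)$. By
\S\ref{ss.stability}, the conjugacy class of $T|_{\Lambda_V}$ is therefore
locally constant in $V$, hence constant on $(0,\infty)$. By
Lemma~\ref{l.coding}, it is the class of $\sigma_A$.

The graph of $A$ contains the cycle $5\,1\,4\,6\,2\,3$ through all six
vertices, and the cycles $5\,1$ and $5\,1\,4\,6\,2$ of coprime lengths. So
$A$ is primitive, and $\Sigma_A$ is a Cantor set in which periodic points are
dense. This gives $\Lambda_V\subset\Omega_V$, and the reverse inclusion is in
Lemma~\ref{l.escape}. Parts (i) and (ii) follow.

\subsection{Transversality}

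Let $p\in\Omega_V$ and $q\in\ell_V\cap W^s(p)$. Fix $\rho'\in(\rho,1)$. The
orbit of $q$ is asymptotic to that of $p$, so
$\min\{|x_n(q)|,|x_{n+1}(q)|\}\le\rho'$ for large $n$. By
Proposition~\ref{p.growth}~(b), the vector $v$ tangent to $\ell_V$ satisfies
$$
|DT^n(q)v|\ge\tfrac12F_n\sqrt{1-\rho'^2}\longrightarrow\infty .
$$
Hence $v$ is not tangent to $W^s(p)$.

It remains to see that each $W^s(p)$ meets $\ell_V$. By Theorem~\ref{t.suto},
some $q\in\ell_V$ has a bounded forward orbit. The limit points of this orbit
lie in $\Lambda_V$. By \S\ref{ss.manifolds}, there are $n\ge0$ and
$p'\in\Omega_V$ with $T^nq\in W^s_\varepsilon(p')$. By what we just proved,
$T^n(\ell_V)$ crosses $W^s_\varepsilon(p')$ transversally. So it also crosses
$W^s_\varepsilon(p'')$ for all $p''\in\Omega_V$ near $p'$. Since $A$ is
primitive, we can choose such a point $p''$ whose code eventually agrees with
the code of $T^np$. Then $W^s_\varepsilon(p'')\subset T^n(W^s(p))$, and so
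$W^s(p)$ meets $\ell_V$. This proves (iii). \qed

\section{Proof of Proposition~\ref{p.growth}}\label{s.growth}

\subsection{Conjugate Elliptic Matrices}

Let $R_t$ be the counterclockwise rotation of $\R^2$ by the angle $t$, and
let $J=R_{\pi/2}$. Then $\frac{d}{dt}R_t=JR_t$ and
$\Tr(JQ)=Q_{12}-Q_{21}$.

\begin{Lm}\label{l.elliptic}
If $Q_1,\dots,Q_m$ belong to one conjugacy class of $\SL$ and have trace
$2\tau$ with $|\tau|<1$, then
$$
\Big|\sum_{i=1}^m\Tr(JQ_i)\Big|\ge2m\sqrt{1-\tau^2}.
$$
\end{Lm}

\begin{proof}
Every $Q$ in the class satisfies
$$
(Q_{12}-Q_{21})^2\ge-4Q_{12}Q_{21}=4-4Q_{11}Q_{22}\ge4-4\tau^2>0.
$$
The class is connected because $\SL$ is. So $Q_{12}-Q_{21}$ has constant sign
on it.
\end{proof}

\subsection{Derivatives of Traces}

Given $M_{-1},M_0\in\SL$, set $M_{k+1}=M_{k-1}M_k$ for $k\ge0$. For $k\ge1$
we have $M_{k-2}=M_kM_{k-1}^{-1}$. The identity
$\Tr(XY)+\Tr(XY^{-1})=\Tr X\,\Tr Y$ thus shows that the half-traces obey
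\eqref{e.rec}. In other words,
$$
\tfrac12\Tr M_n=x_n(p)\quad(n\ge-1),\qquad\text{where }
p=\tfrac12(\Tr M_1,\Tr M_0,\Tr M_{-1}).
$$
Let $n\ge1$. As a word in $M_{-1}$ and $M_0$, the matrix $M_n$ contains
$M_{-1}$ exactly $F_{n-1}$ times. As a word in $M_0$ and $M_1$, it has length
$F_n$. Every cyclic permutation of either word is conjugate to $M_n$ in
$\SL$.

\begin{proof}[Proof of Proposition~\ref{p.growth}]
(a) Write $x_0(p)=\cos\theta$ with $0<\theta<\pi$, and put
$a=\sqrt{1+c^2/\sin^2\theta}$. By \eqref{e.surface}, the plane $y=\cos\theta$
meets $S_V$ in the ellipse $z^2+(z\cos\theta-x)^2/\sin^2\theta=a^2$. This
ellipse is parametrized by
$$
\gamma(t)=\big(a\cos(t+\theta),\ \cos\theta,\ a\cos t\big).
$$
Choose $t_0$ with $\gamma(t_0)=p$, and let $v=\gamma'(t_0)$. Then
$|v|^2\le2a^2$. Since $a\ge1$, there is $\lambda\ge1$ with
$\lambda+\lambda^{-1}=2a$. Take
$$
M_0=R_\theta,\qquad
M_{-1}=R_t\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.
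$$
Then $\frac12(\Tr M_1,\Tr M_0,\Tr M_{-1})=\gamma(t)$, so
$\Tr M_n=2x_n(\gamma(t))$. Now $M_0$ is constant and
$\frac d{dt}M_{-1}=JM_{-1}$. The product rule and the cyclicity of the trace
give
$$
2\,dx_n(v)=\sum_{i=1}^{F_{n-1}}\Tr(JQ_i),
$$
where $Q_i$ is the cyclic permutation of $M_n$, at $t=t_0$, that begins with
the $i$-th occurrence of $M_{-1}$. If $|x_n(p)|<1$, then
Lemma~\ref{l.elliptic} yields the claim.

(b) Take
$$
M_{-1}=\begin{pmatrix}1&-V\\0&1\end{pmatrix},\quad
M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\quad\text{so that}\quad
M_1=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.
$$
The half-traces give the point $p=(\frac{E-V}2,\frac E2,1)$, and
$dx_n(v)=\frac12\frac d{dE}\Tr M_n$. Write $M_n=B_1\cdots B_m$ with $m=F_n$
and $B_i\in\{M_0,M_1\}$. Put
$$
P_i=B_{i+1}\cdots B_mB_1\cdots B_{i-1},\qquad Q_i=B_iP_i .
$$
Then $Q_{i+1}=P_iB_i$, with indices taken modulo $m$. The second row of $B_i$
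is $(1,0)$ and its second column is $(-1,0)^{\mathsf T}$. Hence
$(P_i)_{11}=(Q_i)_{21}=-(Q_{i+1})_{12}$. Since
$\frac d{dE}B_i=\operatorname{diag}(1,0)$, the product rule gives
$$
2\,dx_n(v)=\sum_{i=1}^m(P_i)_{11}
=\frac12\sum_{i=1}^m\big((Q_i)_{21}-(Q_i)_{12}\big)
=-\frac12\sum_{i=1}^m\Tr(JQ_i).
$$
Lemma~\ref{l.elliptic} again yields the claim.
\end{proof}

\begin{Rem}
For $V=0$ the construction in {\rm(a)} has $\lambda=1$ and
$x_n=\cos(F_{n-1}t+F_n\theta)$, so the inequality becomes an equality. This
is the expansion of the toral automorphism from which \cite{DG} starts.
Proposition~\ref{p.growth} says that turning on the coupling can only
increase it, which is why no perturbation argument is required.
\end{Rem}

\begin{thebibliography}{OPRSS}

\bibitem[AA]{AA} S.~Aubry, G.~Abramovici, Chaotic trajectories in the
standard map. The concept of anti-integrability, \textit{Physica D}
\textbf{43} (1990), 199--219.

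\bibitem[A]{A} A.~Avila, On the spectrum and Lyapunov exponent of limit
periodic Schr\"odinger operators, \textit{Comm. Math. Phys.} \textbf{288}
(2009), 907--918.

\bibitem[AK]{AK} A.~Avila, R.~Krikorian, Monotonic cocycles,
\textit{Invent. Math.} \textbf{202} (2015), 271--331.

\bibitem[BG]{BG} J.~Bochi, N.~Gourmelon, Some characterizations of
domination, \textit{Math. Z.} \textbf{263} (2009), 221--231.

\bibitem[Can]{Can} S.~Cantat, Bers and H\'enon, Painlev\'e and
Schr\"odinger, \textit{Duke Math. J.} \textbf{149} (2009), 411--460.

\bibitem[Cas]{Cas} M.~Casdagli, Symbolic dynamics for the renormalization map
of a quasiperiodic Schr\"odinger equation, \textit{Comm. Math. Phys.}
\textbf{107} (1986), 295--318.

\bibitem[DG]{DG} D.~Damanik, A.~Gorodetski, Hyperbolicity of the trace map
for the weakly coupled Fibonacci Hamiltonian, \textit{Nonlinearity}
\textbf{22} (2009), 123--143; arXiv:0806.0645.

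\bibitem[DGY]{DGY} D.~Damanik, A.~Gorodetski, W.~Yessen, The Fibonacci
Hamiltonian, \textit{Invent. Math.} \textbf{206} (2016), 629--692.

\bibitem[DS]{DS} P.~Deift, B.~Simon, Almost periodic Schr\"odinger operators
III. The absolutely continuous spectrum in one dimension,
\textit{Comm. Math. Phys.} \textbf{90} (1983), 389--411.

\bibitem[G]{G} W.~Goldman, Invariant functions on Lie groups and Hamiltonian
flows of surface group representations, \textit{Invent. Math.} \textbf{85}
(1986), 263--302.

\bibitem[KH]{KH} A.~Katok, B.~Hasselblatt, \textit{Introduction to the Modern
Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KKT]{KKT} M.~Kohmoto, L.~P.~Kadanoff, C.~Tang, Localization problem
in one dimension: Mapping and escape, \textit{Phys. Rev. Lett.} \textbf{50}
(1983), 1870--1872.

\bibitem[OPRSS]{OPRSS} S.~Ostlund, R.~Pandit, D.~Rand, H.~J.~Schellnhuber,
E.~D.~Siggia, One-dimensional Schr\"odinger equation with an almost periodic
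potential, \textit{Phys. Rev. Lett.} \textbf{50} (1983), 1873--1876.

\bibitem[Ro]{Ro} J.~A.~G.~Roberts, Escaping orbits in trace maps,
\textit{Physica A} \textbf{228} (1996), 295--325.

\bibitem[Sh]{Sh} M.~Shub, \textit{Global Stability of Dynamical Systems},
Springer, 1987.

\bibitem[S]{S} A.~S\"ut\H{o}, The spectrum of a quasiperiodic Schr\"odinger
operator, \textit{Comm. Math. Phys.} \textbf{111} (1987), 409--415.

\bibitem[W]{W} S.~Wolpert, An elementary formula for the Fenchel--Nielsen
twist, \textit{Comment. Math. Helv.} \textbf{56} (1981), 132--135.

\bibitem[Y]{Y} J.-C.~Yoccoz, Some questions and remarks about $\SL$ cocycles,
in \textit{Modern Dynamical Systems and Applications}, Cambridge University
Press, 2004, 447--458.

\end{thebibliography}

\end{document}
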